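# A short proof of Godelle's reduction theorem for parabolic subgroups of Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godelle proved that the parabolic intersection conjecture for Artin groups follows from the special case in which a standard parabolic subgroup is intersected with its conjugate by a pure element. We prove this in a few lines from the group presentation, by adjoining one generator. The proof uses no structure theory of Coxeter or Artin groups. A separate short argument gives the two further results of Godelle's method: the reduction inside a fixed group, and the computation of the intersection when the conjugator is the lift of a Coxeter group element.

## 1. Introduction

Let $S$ be a finite set and $(m_{rs})$ a Coxeter matrix on $S$. The Artin group $A$ has generators $\sigma_s$ for $s\in S$, and the braid relations
$$\underbrace{\sigma_r\sigma_s\sigma_r\cdots}_{m_{rs}}=\underbrace{\sigma_s\sigma_r\sigma_s\cdots}_{m_{rs}}\qquad(r\ne s,\ m_{rs}<\infty).$$
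Adding the relations $\sigma_s^2=1$ gives the Coxeter group $W$, with quotient map $\theta\colon A\to W$, $\sigma_s\mapsto s$. Elements of $\ker\theta$ are called *pure*, or *colored*. For $X\subseteq S$ let $A_X=\langle\sigma_x:x\in X\rangle\le A$. A *parabolic subgroup* is a conjugate of some $A_X$.

Consider two properties of $A$.

- **(I)** $A_X\cap gA_Yg^{-1}$ is parabolic for all $X,Y\subseteq S$ and all $g\in A$.
- **(P)** $A_X\cap pA_Xp^{-1}$ is parabolic for all $X\subseteq S$ and all pure $p\in A$.

Conjecture 1 of [Go] says that every Artin group satisfies (I). Conjecture 2 says that every Artin group satisfies (P). The main theorem of [Go] is that the second conjecture implies the first.

**Theorem 1** (Godelle [Go, Theorem 0.5]). *If every Artin group satisfies* (P), *then every Artin group satisfies* (I).

### Previous work

Godelle's proof uses a set-theoretic retraction $A\to A_X$ that originates in work of Godelle–Paris [GP], Charney–Paris [CP] and Blufstein–Paris [BP]. He constructs it on words and proves it well defined by a case analysis based on Solomon's theorem on parabolic intersections in Coxeter groups [So]. He then establishes product formulas for it, treats conjugators lifted from $W$, and applies the retraction twice.

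Digne, Godelle and Michel [DGM] rework the retraction using root systems and obtain the reduction again. They also express the resulting intersection as a centralizer. Their construction still uses Solomon's theorem and the case analysis. For even Artin groups, where there are homomorphic retractions, Antolín and Foniqi [AF, §3] had reduced (I) to the case $X=Y$.

A 2026 preprint of OpenAI [OA] gives a proof of (I) for all Artin groups, which formally implies Theorem 1. That proof is much longer, and uses a categorical action and harmonic heights. We do not use it.

### What is new

The contribution of this note is the proofs.

**Section 2 is a complete proof of Theorem 1, and it invokes no prior result.** We adjoin a generator $t$ commuting with $A_Y$ and show that
$$A_X\cap gA_Yg^{-1}=A_X\cap pA_Xp^{-1}\qquad\text{for } p=gt^2g^{-1}. \tag{1}$$
So each intersection in (I) already is an intersection of the kind in (P), in an Artin group with one more generator. The set-theoretic retraction, reduced words, double cosets, Solomon's theorem and van der Lek's embedding theorem are all unnecessary.

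Adjoining a letter that centralizes a subgroup is a classical device of Higman, Neumann and Neumann [HNN]. An auxiliary vertex, with different labels, is also used in [OA] to realize a standard parabolic subgroup as a stabilizer. To my knowledge, the deduction of Theorem 1 from (1) is new.

**Section 3 is independent of Section 2 and is not needed for Theorem 1.** Godelle's argument gives more than the statement of Theorem 1: it shows that (P) implies (I) for each group separately. We reprove this refinement, together with his second theorem, from textbook facts on reduced words and without Solomon's theorem or the case analysis.

## 2. Proof of Theorem 1

Fix $A$, subsets $X,Y\subseteq S$ and $g\in A$. Put $H=A_X\cap gA_Yg^{-1}$, and let
$$B=\langle A,\,t\mid t\sigma_y=\sigma_yt\ \ (y\in Y)\rangle,\qquad p=gt^2g^{-1}.$$
Then $B$ is an Artin group: the new generator has label $2$ with $Y$ and label $\infty$ with $S\setminus Y$. The element $p$ is pure in $B$. Sending $t\mapsto1$ and $\sigma_s\mapsto\sigma_s$ defines a homomorphism $\rho\colon B\to A$, left inverse to the natural map $A\to B$. So $A$ is a subgroup of $B$, and $A_X=B_X$.

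We prove (1), that is, $H=A_X\cap pA_Xp^{-1}$. The inclusion $\subseteq$ holds because $p$ centralizes $gA_Yg^{-1}$.

Conversely, let $h=pkp^{-1}$ with $h,k\in A_X$. Applying $\rho$ gives $h=k$, so $h$ commutes with $p$. Let $B$ act on $(A/A_Y)\times\mathbb Z$ by
$$a\,(C,n)=(aC,n)\quad(a\in A),\qquad t\,(C,n)=\begin{cases}(C,n+1)&\text{if }C=A_Y,\\ (C,n)&\text{otherwise.}\end{cases}$$
This respects the relations $t\sigma_y=\sigma_yt$, because $\sigma_yC=A_Y$ if and only if $C=A_Y$. The set of points moved by $p$ is $\{gA_Y\}\times\mathbb Z$. Since $h$ commutes with $p$, it preserves this set. Thus $hgA_Y=gA_Y$, so $h\in H$. This proves (1).

By (1) and property (P) for $B$, we have $H=bB_Zb^{-1}$ for some $b\in B$ and some standard parabolic subgroup $B_Z$. Since $H\le A$,
$$H=\rho(H)=\rho(b)\,A_{Z\cap S}\,\rho(b)^{-1},$$
which is a parabolic subgroup of $A$. ∎

**Remark.** The proof uses (P) only when $p$ is a conjugate of the square of a generator. It also works with $t^{2N}$ in place of $t^2$, for any $N\ge1$. Hence it is enough to assume (P), in each Artin group, for the elements $p$ of some finite-index subgroup of the pure subgroup.

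## 3. The reduction inside a fixed group

Let $\ell$ be the length function of $(W,S)$, and let $W_X=\langle X\rangle$. We use the following textbook facts; see [Bo, Ch. IV, §1 and its Exercise 3; Ch. V, §4] and [BB, Chs. 1–3].

- **(F1)** A word $s_1\cdots s_k$ is reduced if and only if its reflections $r_i=(s_1\cdots s_{i-1})s_i(s_1\cdots s_{i-1})^{-1}$ are pairwise distinct. The two sides of a braid relation are reduced words.
- **(F2)** (Exchange.) If $x\in S$ and $\ell(xw)<\ell(w)$, then deleting a suitable letter from any word for $w$ gives a word for $xw$.
- **(F3)** (Matsumoto–Tits.) The element $\kappa(w)=\sigma_{s_1}\cdots\sigma_{s_k}\in A$ is the same for all reduced words $s_1\cdots s_k$ for $w$. If $w\in W_X$, all letters of these words lie in $X$.
- **(F4)** Each double coset $W_XwW_Y$ has a unique shortest element $d$. It satisfies $\ell(ud)=\ell(u)+\ell(d)$ and $\ell(dv)=\ell(d)+\ell(v)$ for all $u\in W_X$ and $v\in W_Y$. One can choose such $u,v$ with $w=udv$ and $\ell(w)=\ell(u)+\ell(d)+\ell(v)$.

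**Theorem 2** (Godelle). *Let $X,Y\subseteq S$ and $g\in A$. Write $\theta(g)=udv$ as in* (F4), *with lengths adding. Put $X'=X\cap dYd^{-1}$ and $Y'=d^{-1}X'd$.*

(a) *There are $c\in A_X$ and a pure $p\in A$ such that*
$$A_X\cap gA_Yg^{-1}=c\,\bigl(A_{X'}\cap pA_{X'}p^{-1}\bigr)\,c^{-1}.$$
*In particular, if $A$ satisfies* (P), *then $A$ satisfies* (I).

(b) *If $g=\kappa(udv)$, then*
$$A_X\cap gA_Yg^{-1}=\kappa(u)A_{X'}\kappa(u)^{-1}=\kappa(ud)A_{Y'}\kappa(ud)^{-1}.$$

We encode the retraction of [CP, BP] as a group action, modelled on Deodhar's parabolic Hecke module [De]. The product formulas are then replaced by the axiom for an action. It is observed in [DGM] that the retraction takes reduced words to reduced words. The point of Lemma 3 is that this observation, with (F3), already proves that the action is well defined.

### The action

Let $D=\{d\in W:\ell(xd)>\ell(d)\text{ for all }x\in X\}$. By (F3) and (F4) with $Y=\varnothing$, this is the set of shortest elements of the cosets $W_Xw$. So every element of $W$ is uniquely a product $ud$ with $u\in W_X$ and $d\in D$.

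For $d\in D$ and $s\in S$, either $ds\in D$, or $ds=xd$ for some $x\in X$ (Deodhar's lemma). Indeed, suppose that $\ell(xds)<\ell(ds)$ with $x\in X$. Apply (F2) to a reduced word for $d$ followed by $s$. Deleting a letter of $d$ would give $\ell(xd)<\ell(d)$, so the deleted letter is the last one, and $xds=d$. The two cases are exclusive because $xd\notin D$.

For $(a,d)\in A_X\times D$ define
$$(a,d)\cdot\sigma_s^{\pm1}=\begin{cases}(a,\ ds)&\text{if }ds\in D,\\ (a\sigma_x^{\pm1},\ d)&\text{if }ds=xd,\ x\in X.\end{cases}\tag{2}$$
The maps given by $\sigma_s$ and $\sigma_s^{-1}$ are mutually inverse. They commute with left multiplication by $A_X$ on the first coordinate. Each of them multiplies the element $\theta(a)d\in W$ on the right by $s$.

**Lemma 3.** *Formula* (2) *defines a right action of $A$. Moreover, if $dw=ud'$ with $d,d'\in D$, $w\in W$ and $u\in W_X$, then $(1,d)\cdot\kappa(w)=(\kappa(u),d')$.*

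*Proof.* Let $s_1\cdots s_k$ be a reduced word for $w$, with reflections $r_1,\dots,r_k$. Apply $\sigma_{s_1},\dots,\sigma_{s_k}$ in turn to $(1,d)$, and let $\sigma_{x_1},\dots,\sigma_{x_n}$ be the letters appended to the first coordinate. The product of $x_1\cdots x_n$ with the final second coordinate is $dw$. So $x_1\cdots x_n=u$, and that coordinate is $d'$.

Suppose that $\sigma_{x_j}$ is appended at step $i$, when the second coordinate is $e$. Then $ds_1\cdots s_{i-1}=x_1\cdots x_{j-1}e$ and $es_ie^{-1}=x_j$. Hence the $j$th reflection of the word $x_1\cdots x_n$ is $dr_id^{-1}$. These reflections are distinct, so the word is reduced by (F1).

The result is therefore $(\kappa(u),d')$, whichever reduced word for $w$ was chosen. In particular, the two sides of a braid relation agree on every $(1,d)$, and so on every $(a,d)$. ∎

**Lemma 4.** *Suppose that $d=\theta(g)$ is the shortest element of $W_XdW_Y$, and let $X'=X\cap dYd^{-1}$. There is a pure $a\in A_X$ such that*
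$$A_X\cap gA_Yg^{-1}\subseteq aA_{X'}a^{-1}.$$
*If $g=\kappa(d)$, one can take $a=1$.*

*Proof.* Write $(1,1)\cdot g=(a,d')$. Then $\theta(a)d'=d\in D$, so $a$ is pure and $d'=d$. If $g=\kappa(d)$, then $a=1$ by Lemma 3.

Let $hg=gk$ with $h\in A_X$ and $k\in A_Y$. By (2) we have $(1,1)\cdot h=(h,1)$. Therefore
$$(ha,d)=(1,1)\cdot hg=(1,1)\cdot gk=(a,d)\cdot k.$$
Apply $k$ one letter $\sigma_y^{\pm1}$ at a time, with $y\in Y$. The second coordinate $e$ stays in $dW_Y$, so each appended letter $\sigma_x^{\pm1}$ has $x=eye^{-1}\in dW_Yd^{-1}$. Write $xd=dv$ with $v\in W_Y$. Then (F4) gives $\ell(v)=1$, so $v\in Y$ and $x\in X'$. Thus $ha\in aA_{X'}$. ∎

### Proof of Theorem 2

Put $g_0=\kappa(u)^{-1}g\,\kappa(v)^{-1}$ and $H=A_X\cap g_0A_Yg_0^{-1}$. Then $\theta(g_0)=d$ and
$$A_X\cap gA_Yg^{-1}=\kappa(u)H\kappa(u)^{-1}.$$
For $x\in X'$ and $y=d^{-1}xd\in Y'$, the element $xd=dy$ has length $\ell(d)+1$. So $\sigma_x\kappa(d)=\kappa(d)\sigma_y$ by (F3), and hence
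$$A_{X'}=\kappa(d)A_{Y'}\kappa(d)^{-1}.\tag{3}$$

(a) As in [AF] and [Go], we shrink both subgroups. Lemma 4, applied to $(X,Y,g_0)$ and to $(Y,X,g_0^{-1})$, gives pure elements $a\in A_X$ and $b\in A_Y$ with
$$H\subseteq aA_{X'}a^{-1}\cap (g_0b)A_{Y'}(g_0b)^{-1}\subseteq A_X\cap g_0A_Yg_0^{-1}=H.$$
The element $p=a^{-1}g_0b\,\kappa(d)^{-1}$ is pure, and (3) gives $H=a(A_{X'}\cap pA_{X'}p^{-1})a^{-1}$. Take $c=\kappa(u)a$.

(b) Since the lengths add, $g_0=\kappa(d)$. Lemma 4 gives $H\subseteq A_{X'}$, and (3) gives the reverse inclusion. This proves the first equality. The second follows from (3) and $\kappa(ud)=\kappa(u)\kappa(d)$. ∎

**Remark.** Part (b) is [Go, Theorem 0.6] in the form proved in [Go, Proposition 3.3]. The statement of Theorem 0.6 there also writes the intersection as $gA_{Y_1}g^{-1}$ with $Y_1\subseteq Y$. This follows from (b) when $v=1$, but in general the conjugator $g$ must be replaced by $\kappa(ud)$. For example, take $S=Y=\{r,s\}$, $m_{rs}=3$, $X=\{r\}$ and $g=\sigma_s$. The intersection is $\langle\sigma_r\rangle$, and its image $\{1,r\}$ in $W$ is not of the form $sW_{Y_1}s$.

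## References

[AF] Y. Antolín and I. Foniqi, *Intersection of parabolic subgroups in even Artin groups of FC-type*, Proc. Edinb. Math. Soc. (2) 65 (2022), 938–957.

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[Bo] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres 4, 5 et 6*, Hermann, 1968.

[BP] M. A. Blufstein and L. Paris, *Parabolic subgroups inside parabolic subgroups of Artin groups*, Proc. Amer. Math. Soc. 151 (2023), 1519–1526.

[CP] R. Charney and L. Paris, *Convexity of parabolic subgroups in Artin groups*, Bull. Lond. Math. Soc. 46 (2014), 1248–1255.

[De] V. V. Deodhar, *On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan–Lusztig polynomials*, J. Algebra 111 (1987), 483–506.

[DGM] F. Digne, E. Godelle and J. Michel, *Retraction to a parabolic subgroup and applications*, arXiv:2407.07459.

[Go] E. Godelle, *On parabolic subgroups of Artin-Tits groups*, arXiv:2207.06528. Numbering refers to the version of July 2022.

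[GP] E. Godelle and L. Paris, *$K(\pi,1)$ and word problems for infinite type Artin–Tits groups, and applications to virtual braid groups*, Math. Z. 272 (2012), 1339–1364.

[HNN] G. Higman, B. H. Neumann and H. Neumann, *Embedding theorems for groups*, J. London Math. Soc. 24 (1949), 247–254.

[OA] OpenAI, *Parabolic intersections in Artin groups*, preprint dated 23 September 2026, github.com/openai/math.

[So] L. Solomon, *A Mackey formula in the group ring of a Coxeter group*, J. Algebra 41 (1976), 255–268.
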